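\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\vs}{\vspace{2mm}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ul}[1]{\underline{\emph{#1}}}
\newcommand{\Tr}{\mathrm{Tr}^\omega}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof of Laurent positivity of quantized canonical bases]{A short proof of Laurent positivity of quantized canonical bases for surfaces, via rising arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fock-Goncharov canonical functions on the cluster $\mathcal{X}$-variety of a surface were quantized by Allegretti and Kim. In 2017, Cho, Kim, Kim and Oh proved that, for every ideal triangulation, the Laurent coefficients of these quantum elements lie in $\Z_{\ge 0}[q,q^{-1}]$. Their proof solves a delicate ordering problem for the segments of a loop, and needs a second argument for loops of weight greater than one. We give a short proof which needs neither. After a square is inserted into the surface, the element attached to a loop of any weight becomes, up to monomial factors, the sum of the quantum traces of two arcs. The elevation increases along each of these arcs, and this makes their quantum traces visibly positive.
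\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background: canonical functions and their quantization}

Let $S$ be an oriented surface with punctures, possibly also having boundary circles with marked points. An ideal triangulation $T$ of $S$ provides a coordinate $X_e$ for each arc $e$ of $T$ on the associated cluster $\mathcal{X}$-variety. To an even integral lamination $\ell$, which is a suitably weighted collection of disjoint simple loops, Fock and Goncharov \cite{FG06} attached a function $\mathbb{I}(\ell)$ on this variety. For one non-peripheral loop $\gamma$ of weight $k$ it is the trace of the $k$-th power of the monodromy along $\gamma$. The monodromy is a product of matrices whose entries involve no minus sign, so the Laurent polynomial $\mathbb{I}(\ell)$ has positive coefficients.

\vs

In the quantum theory the $X_e$'s become $q$-commuting variables $\wh{X}_e$, with square roots $\wh{Z}_e$, and one puts $q=\omega^4$. The role of the trace of monodromy is played by the \emph{quantum trace} $\Tr_T$ of Bonahon and Wong \cite{BW}, which turns a framed link in $S\times[0,1]$ into a Laurent polynomial in the $\wh{Z}_e$'s. With it, Allegretti and Kim \cite{AK} defined an element $\mathbb{I}^\omega_T(\ell)$ for each integral lamination $\ell$. For even $\ell$ this element is denoted by $\wh{\mathbb{I}}^q_T(\ell)$, and it quantizes $\mathbb{I}(\ell)$. A non-peripheral loop $\gamma$ of weight $k$ contributes to it the factor $F_k(\Tr_T(\til{\gamma}))$, where $\til{\gamma}$ is the lift of $\gamma$ at a constant elevation and the $F_k$ are the Chebyshev polynomials
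\begin{equation}
\label{eq:Chebyshev}
F_0(x)=2,\qquad F_1(x)=x,\qquad F_{k+1}(x)=xF_k(x)-F_{k-1}(x).
\end{equation}

\subsection{The main result}

The purpose of this paper is to give a new proof of the following theorem of Cho, Kim, Kim and Oh. We prove it in the strongest form in which it appears in \cite{CKKO}. In particular, boundary arcs and self-folded triangles are allowed.

\begin{theorem}[main result: Laurent positivity; \cite{CKKO}]
\label{thm:main}
Let $T$ be an ideal triangulation of a decorated surface $S$, and let $\ell$ be an integral lamination on $S$. As a Laurent polynomial in the $\wh{Z}_e$'s, the element $\mathbb{I}^\omega_T(\ell)$ has all its coefficients in $\Z_{\ge0}[\omega,\omega^{-1}]$. If $\ell$ is even, then $\wh{\mathbb{I}}^q_T(\ell)$, as a Laurent polynomial in the $\wh{X}_e$'s, has all its coefficients in $\Z_{\ge0}[q,q^{-1}]$.
\end{theorem}

Minus signs threaten from two sources, and \cite{CKKO} treats them separately. The first source is the quantum trace itself, which produces signs when strands exchange their order of elevation on the way from one triangle to the next. Most of \cite{CKKO} is spent on showing that the segments of a simple loop can be ordered in each triangle so that no exchange is needed. The second source is the negative coefficients of $F_k$. For these, \cite{CKKO} invokes an induction of a few pages from \cite[\S3.2]{AK1}; see \cite{Bonahon} for a related algebraic statement.

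\vs

We note that the first step can be shortened. A solution of the ordering problem is the same thing as a \emph{stacking} of the loop over the graph dual to $T$, and Louder and Wilton \cite{LW} construct stackings by induction along a tower of cyclic covers. This shortcut leaves the second step untouched. A quite different proof of Thm.\ref{thm:main} results from the work of Mandel and Qin \cite{MQ}, who identify the Allegretti-Kim elements with quantum theta functions, whose positivity is due to Davison and Mandel \cite{DM}. That route yields much more, but it relies on quantum scattering diagrams and Donaldson-Thomas theory.

\vs

The proof below solves no ordering problem, and it treats all weights $k$ at once. Besides the construction of the Allegretti-Kim elements, it uses only the defining properties of the quantum trace, which are stated in Thm.\ref{thm:BW}.

\subsection{Turning a loop into two arcs}

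As we shall see in \S\ref{sec:applying}, Thm.\ref{thm:main} is an immediate consequence of the following statement.

\begin{theorem}[positivity for one loop with any weight]
\label{thm:loop}
Let $S,T$ be as in Thm.\ref{thm:main}, let $\gamma$ be a non-contractible simple loop in $S$, and let $k\ge1$. Then all Laurent coefficients of $F_k(\Tr_T(\til{\gamma}))$ lie in $\Z_{\ge0}[\omega,\omega^{-1}]$.
\end{theorem}

The ordering problem is hard only because a loop has to close up. Along an \emph{arc} one may let the elevation increase all the time. The segments of such a \emph{rising arc} are ordered consistently for free, even if the projection of the arc crosses itself. So we trade the loop for rising arcs.

\subsection{How the proof goes}

Arcs need somewhere to end. We therefore cut $S$ along an ideal arc met by $\gamma$, and insert a square whose top and bottom sides are new boundary arcs. The loop $\gamma$ becomes a loop $\gamma'$, which runs through the square horizontally, perhaps many times. Let $\alpha_m$ be the arc which starts at the top side, goes down to the \emph{first} strand of $\gamma'$, winds $m$ times along $\gamma'$, and then goes down to the bottom side, rising all the while. Put $\gamma'$ underneath $\alpha_m$, and resolve only its crossing with the winding part. The two outcomes are the rising arcs $\alpha_{m+1}$ and $\alpha_{m-1}$. This is the Chebyshev recursion, and it gives
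\begin{equation}
\label{eq:key}
F_k\big(\Tr_{T'}(\til{\gamma}')\big)=\big(B^k a_k+B^{-k}a_{-k}\big)\,a_0^{-1}.
\end{equation}
Here $T'$ is the new triangulation, $a_m$ is the quantum trace of $\alpha_m$, and $B$ is a power of $\omega$. Each $a_m$ is positive and $a_0$ is a monomial, so the left hand side is positive. Finally, removing the square just discards some of the terms.

\vs

Several ingredients are borrowed. That consistent elevations prevent minus signs is the starting observation of \cite{CKKO}, and ascending diagrams are a classical device of knot theory. For an arc crossing an annulus once, the Chebyshev identity behind eq.\eqref{eq:key} is due to L\^e \cite{Le15} (see also \cite{Le18}), and is a relative of the Frohman-Gelca formula \cite{FrG}. Finding Laurent expansions by multiplying with arcs is Muller's method \cite{Muller}, and products of loops with arcs are also used in \cite{MQ}. Opening punctures into boundary circles by adding triangles appears in \cite{Le19}. What we add is the observation that, if the annulus identity is applied at the first crossing of an arc with a loop, then the other crossings need not be resolved at all, because the resulting arcs are rising.

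\section{Description of the positivity problem}

\subsection{Basic definitions}

An \ul{ideal triangle} is an oriented closed triangle with its vertices removed. We view a \ul{decorated surface} $S$ with an \ul{ideal triangulation} $T$ as an oriented surface obtained from finitely many ideal triangles by gluing some of their sides in pairs. Any such gluing is allowed, including that of two sides of one triangle. The images of the sides are the \ul{arcs} of $T$, and the unglued sides are the \ul{boundary arcs}. Whenever we speak of a triangle of $T$, we mean the triangle before gluing, so that it always has three different sides.

\begin{definition}
Consider an immersed loop in $S$, or an immersed path with endpoints on boundary arcs, which is transverse to the arcs of $T$. Its passages through the arcs, including its endpoints, are its \ul{junctures}, and they cut it into \ul{segments}. The curve is \ul{normal} if it has a juncture, and each segment is embedded and joins two different sides of its triangle.
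\end{definition}

A non-contractible simple loop becomes normal once it is isotoped to have the least number of junctures. Indeed, it cannot lie inside one triangle, and an innermost segment returning to the same side could be pushed across that side.

\vs

Let $\omega$ be an indeterminate. Number the sides of a triangle $t$ clockwise by $i\in\Z/3\Z$. Let $\mathcal{Z}^\omega_t$ be the $\Z[\omega,\omega^{-1}]$-algebra with invertible generators $Z_1,Z_2,Z_3$ and relations $Z_iZ_{i+1}=\omega^2Z_{i+1}Z_i$. Put
$$
\mathcal{Y}_T:=\textstyle\bigotimes_t\mathcal{Z}^\omega_t,
$$
where $t$ runs over the triangles of $T$. The ordered products of powers of the generators form a basis of $\mathcal{Y}_T$ over $\Z[\omega,\omega^{-1}]$.

\begin{definition}
A \ul{monomial} of $\mathcal{Y}_T$ is a power of $\omega$ times a product of generators and their inverses. An element of $\mathcal{Y}_T$ is \ul{positive} if it is a finite, possibly empty, sum of monomials.
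\end{definition}

The monomials form a group, and sums and products of positive elements are positive.

\vs

For an arc $e$ of $T$, let $\wh{Z}_e\in\mathcal{Y}_T$ be the product of the generators for the one or two sides that form $e$. If these are the sides $i,i+1$ of one triangle, the product is normalized as $\omega^{-1}Z_iZ_{i+1}$. The $\wh{Z}_e^{\pm1}$ generate a subalgebra $\mathcal{Z}^\omega_T$ of $\mathcal{Y}_T$. The $\wh{X}_e^{\pm1}:=\wh{Z}_e^{\pm2}$ generate the \ul{Chekhov-Fock algebra} $\mathcal{X}^q_T$ over $\Z[q,q^{-1}]$, where $q=\omega^4$. Different ordered products $\prod_e\wh{Z}_e^{n_e}$ are, up to powers of $\omega$, different basis elements of $\mathcal{Y}_T$. Hence
\begin{equation}
\label{eq:positive}
\mbox{an element of $\mathcal{Z}^\omega_T$ is positive}\iff\mbox{its Laurent coefficients lie in $\Z_{\ge0}[\omega,\omega^{-1}]$.}
\end{equation}

\subsection{The Bonahon-Wong quantum trace}

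The \ul{elevation} of a point of $S\times[0,1]$ is its second coordinate. A \ul{tangle} is a compact framed $1$-dimensional submanifold $K$ of $S\times(0,1)$ whose endpoints lie over boundary arcs, with upward vertical framing at the endpoints, and with the endpoints over each boundary arc at distinct elevations. Isotopies must preserve these conditions. A tangle is \ul{stated} if each endpoint carries a sign $\pm$. The product $K\cdot K'$ is formed by placing $K'$ above $K$.

\vs

Every tangle in this paper projects to an immersed curve and has the upward vertical framing everywhere. It is therefore specified by the curve together with an elevation function. We call it \ul{level} if this function is constant. The level lift of a simple loop $\gamma$ is denoted by $\til{\gamma}$.

\begin{theorem}[quantum trace; {\cite[Thm.11]{BW}}]
\label{thm:BW}
For every $(S,T)$, each stated tangle $K$ has a quantum trace $\Tr_T(K)\in\mathcal{Z}^\omega_T\subset\mathcal{Y}_T$, which is invariant under isotopy and has the following properties.
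\begin{enumerate}
\item[\rm (T1)] One has $\Tr_T(K\cdot K')=\Tr_T(K)\,\Tr_T(K')$. If $K_0$ and $K_\infty$ are the two smoothings of a crossing of $K_1$, labeled by the Kauffman rule, then
$$
\Tr_T(K_1)=\omega^{2}\,\Tr_T(K_0)+\omega^{-2}\,\Tr_T(K_\infty).
$$
\item[\rm (T2)] Suppose that the projection of $K$ is transverse to the arcs of $T$, and that the junctures on each arc have distinct elevations. Let $K_t$ be the part of $K$ over the triangle $t$. Then
$$
\Tr_T(K)=\sum_\sigma\ \bigotimes_t\Tr_t(K_t,\sigma),
$$
where $\sigma$ runs over the assignments of signs to all junctures which extend the given signs at the endpoints.
\item[\rm (T3)] In a triangle, a level embedded segment with the sign $\sigma$ on side $i$ and the sign $\sigma'$ on side $i+1$ has quantum trace $0$ if $(\sigma,\sigma')=(-,+)$, and $\omega^{-\sigma\sigma'}Z_i^{\sigma}Z_{i+1}^{\sigma'}$ otherwise. Here $\pm$ is read as $\pm1$.
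\end{enumerate}
\end{theorem}

Property (T2) is the gluing rule of \cite{BW}, applied to all arcs in turn. In \cite{BW} the parameter $\omega$ is an arbitrary nonzero complex number, but all coefficients are integer Laurent polynomials in it, so it may be taken to be an indeterminate. We call the pair of signs that gives $0$ in (T3) \ul{forbidden}.

\section{Solving the positivity problem}
\label{sec:solving}

\subsection{Rising arcs}

\begin{definition}
Let $\alpha$ be an oriented immersed path with endpoints on boundary arcs. Its \ul{rising lift} $\til{\alpha}$ is the tangle obtained by giving $\alpha$ a strictly increasing elevation function.
\end{definition}

Such a lift is embedded, and any two of them are isotopic by linear interpolation.

\begin{lemma}[rising arcs are positive]
\label{lem:rising}
Let $\alpha$ be a normal path, with any signs at its endpoints. Then $\Tr_T(\til{\alpha})$ is a sum of monomials, one for each extension of these signs to all junctures in which no segment has the forbidden pair.
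\end{lemma}

\begin{proof}
All junctures have distinct elevations, so (T2) applies. Over a triangle $t$, the segments of $\til{\alpha}$ occupy intervals of elevation with disjoint interiors. Shrink each of these intervals to its midpoint. Each segment has an embedded projection, and different segments stay at different elevations, so this is an isotopy of tangles over $t$. It turns $\til{\alpha}_t$ into a product of level segments. By (T1) and (T3), $\Tr_t(\til{\alpha}_t,\sigma)$ is zero if one of these segments has the forbidden pair, and is a monomial otherwise.
\end{proof}

\subsection{Inserting a square}

For the rest of this section, fix a normal simple loop $\gamma$ in $S$, and an arc $e$ of $T$ which it meets. Cut $S$ along $e$, and let $Q$ be the square $[0,1]^2$ with its corners removed. Glue the left side $e_1$ and the right side $e_2$ of $Q$ to the two copies of $e$, respecting orientations, so that the two copies of any point of $e$ are joined by a horizontal line in $Q$. The top side $b_1$ and the bottom side $b_2$ remain unglued. The diagonal $d$ from $(0,0)$ to $(1,1)$ divides $Q$ into triangles $t_1,t_2$, where the sides of $t_i$ in clockwise order are
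$$
d,\quad e_i,\quad b_i.
$$
We number them $1,2,3$ in this order. See the left of Fig.\ref{fig:square}. The result is a triangulated decorated surface $(S',T')$, with
$$
\mathcal{Y}_{T'}=\mathcal{Y}_T\otimes\mathcal{Z}^\omega_{t_1}\otimes\mathcal{Z}^\omega_{t_2}.
$$
Joining the cut ends of $\gamma$ by horizontal \ul{strands} in $Q$ gives a normal simple loop $\gamma'$ in $S'$. Put
$$
G:=\Tr_T(\til{\gamma})\in\mathcal{Y}_T,\qquad G':=\Tr_{T'}(\til{\gamma}')\in\mathcal{Y}_{T'}.
$$

\begin{lemma}[removing the square]
\label{lem:square}
There is a $\Z[\omega,\omega^{-1}]$-linear map $\pi:\mathcal{Y}_{T'}\to\mathcal{Y}_T$ which preserves positivity and satisfies $\pi(P(G'))=P(G)$ for every $P\in\Z[x]$.
\end{lemma}

\begin{proof}
In $\mathcal{Z}^\omega_{t_i}$ put $W=\omega^{-1}Z_1Z_2$, so that $W^{-1}=\omega^{-1}Z_1^{-1}Z_2^{-1}$. Define a linear map $\phi:\mathcal{Z}^\omega_{t_i}\to\Z[\omega,\omega^{-1}]$ by
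$$
\phi(W^n)=1\quad(n\in\Z),\qquad\quad \phi(Z_1^{n_1}Z_2^{n_2}Z_3^{n_3})=0\quad\mbox{if $n_1\ne n_2$ or $n_3\ne0$}.
$$
Let $\pi={\rm id}\otimes\phi\otimes\phi$. It sends each monomial to a monomial or to $0$, so it preserves positivity.

\vs

By linearity it suffices to treat $P=x^j$. Let $L$ be the product of $j$ copies of $\til{\gamma}$, with the elevations slightly perturbed so that they are distinct at all junctures. Let $L'$ be obtained from $L$ by inserting level strands over $Q$. It is a perturbed product of $j$ copies of $\til{\gamma}'$. Thus $\Tr_T(L)=G^j$ and $\Tr_{T'}(L')=(G')^j$, and both can be expanded by (T2).

\vs

Over $t_i$, the tangle $L'$ is a product of level segments from $d$ to $e_i$. By (T3), each of them contributes $W^{\pm1}$ if its two signs agree, and either $0$ or $\omega Z_1Z_2^{-1}$ if they differ. In a nonzero product of such factors, $n_1-n_2$ is twice the number of segments whose signs differ. Hence $\phi(\Tr_{t_i}(L'_{t_i},\sigma))$ is $1$ if the signs agree on every segment, and is $0$ otherwise. So $\pi$ keeps exactly those terms of the sum for $L'$ in which the sign is constant along each strand over $Q$, and erases their factors for $t_1$ and $t_2$. What remains is the sum for $L$.
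\end{proof}

\subsection{Spiral arcs}

Let $N$ be a thin closed annular neighborhood of $\gamma'$, which meets $Q$ in horizontal strips. The arcs of $T'$ cut $N$ into rectangular \ul{cells}, one around each segment of $\gamma'$.

\vs

Let $\alpha_0$ be the vertical path in $Q$ from $b_1$ to $b_2$ through the point where the \emph{top} strand of $\gamma'$ meets $d$. It enters the top strip at a point $u$ inside $t_1$, and leaves this strip at a point $v$ inside $t_2$. These two points cut it into three paths,
$$
\alpha_0=\lambda\,\beta_0\,\delta.
$$
The initial path $\lambda$ lies in $t_1$ and meets $N$ only at $u$. The final path $\delta$ lies in $t_2$. It meets the top strip only at $v$, and it crosses all the other strips.

\vs

Identify $N$ with the flat cylinder $(\mathbb{R}/\Z)\times[-1,1]$ so that $\gamma'$ is the core circle, the walls between cells are fibers $\{\theta\}\times[-1,1]$, and $\beta_0$ is straight. Orient $\gamma'$ so that its top strand runs from left to right. For $m\in\Z$, let $\beta_m$ be the straight path in this cylinder from $u$ to $v$ which makes $m$ more turns along $\gamma'$ than $\beta_0$ does. It is simple and crosses $\gamma'$ exactly once. It is transverse to the fibers, because $u$ and $v$ lie on different fibers.

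\begin{definition}
The $m$-th \ul{spiral arc} is the path $\alpha_m:=\lambda\,\beta_m\,\delta$, with its corners rounded; see Fig.\ref{fig:square}. Give it the sign $+$ on $b_1$ and the sign $-$ on $b_2$, and put $a_m:=\Tr_{T'}(\til{\alpha}_m)$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.92]
\foreach \s in {0,4.4,8.8}{
  \begin{scope}[xshift=\s cm]
  \fill[gray!20] (0,1.85) rectangle (3,2.35);
  \fill[gray!20] (0,0.55) rectangle (3,1.05);
  \draw (0,0) rectangle (3,3);
  \draw (0,0)--(3,3);
  \draw[dashed] (0,2.1)--(3,2.1);
  \draw[dashed] (0,0.8)--(3,0.8);
  \end{scope}
}
\draw[very thick,->] (2.1,3)--(2.1,0);
\fill (2.1,2.35) circle (2pt);
\fill (2.1,1.85) circle (2pt);
\node at (1.88,2.53) {$u$};
\node at (2.32,1.68) {$v$};
\node at (1.5,3.25) {$b_1$};
\node at (1.5,-0.28) {$b_2$};
\node at (-0.3,1.45) {$e_1$};
\node at (3.3,1.45) {$e_2$};
\node at (1.15,1.47) {$d$};
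\node at (0.4,2.68) {$t_1$};
\node at (2.65,0.27) {$t_2$};
\node at (1.5,-0.85) {$\alpha_0$};
\begin{scope}[xshift=4.4cm]
\draw[very thick,->] (2.1,3)--(2.1,2.35)--(3,2.29);
\draw[very thick] (0,0.95)--(1.97,0.92);
\draw[very thick] (2.23,0.91)--(3,0.9);
\draw[very thick,->] (0,1.97)--(2.1,1.85)--(2.1,0);
\node at (1.9,2.7) {$\lambda$};
\node at (2.3,1.42) {$\delta$};
\node at (1.5,-0.85) {$\alpha_1$};
\end{scope}
\begin{scope}[xshift=8.8cm]
\draw[very thick,->] (2.1,3)--(2.1,2.35)--(0,2.27);
\draw[very thick] (0,0.9)--(1.97,0.93);
\draw[very thick] (2.23,0.94)--(3,0.95);
\draw[very thick,->] (3,1.91)--(2.1,1.85)--(2.1,0);
\node at (1.9,2.7) {$\lambda$};
\node at (2.3,1.42) {$\delta$};
\node at (1.5,-0.85) {$\alpha_{-1}$};
\end{scope}
\end{tikzpicture}
\caption{Spiral arcs in the square $Q$, when $\gamma$ meets $e$ twice. The loop $\gamma'$ is dashed, and the annulus $N$ is shaded.}
\label{fig:square}
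\end{figure}

\begin{lemma}[spiral arcs are positive]
\label{lem:spiral_positive}
Every $a_m$ is positive, and $a_0$ is a monomial.
\end{lemma}

\begin{proof}
For the first claim, by Lem.\ref{lem:rising} it suffices to see that $\alpha_m$ is normal. Since $\beta_m$ is transverse to the fibers, every segment of $\alpha_m$ other than the first and the last runs straight through a cell from one wall to the other. So it is embedded, and it joins the same two sides as a segment of $\gamma'$. The first segment starts on $b_1$, follows $\lambda$ to $u$, and runs inside the cell of $u$ to $d$ or $e_1$. The last segment starts on $d$ or $e_2$, runs inside the cell of $v$ to $v$, and follows $\delta$ to $b_2$. These two segments are embedded as well, because $\lambda$ and $\delta$ meet the top strip only at $u$ and $v$.

\vs

The path $\alpha_0$ has just one juncture besides its endpoints, and it lies on $d$. In each $t_i$, the side $d$ follows $b_i$ clockwise. The sign $+$ on $d$ gives the forbidden pair in $t_2$, while the sign $-$ gives the allowed pairs $(+,-)$ in $t_1$ and $(-,-)$ in $t_2$. By Lem.\ref{lem:rising}, $a_0$ is a single monomial.
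\end{proof}

\begin{lemma}[recursion for spiral arcs]
\label{lem:recursion}
There is $B\in\{\omega^2,\omega^{-2}\}$ such that
$$
G'\,a_m=B\,a_{m+1}+B^{-1}a_{m-1}\qquad\mbox{for all $m\in\Z$.}
$$
\end{lemma}

\begin{proof}
The left hand side is the quantum trace of $\til{\gamma}'\cdot\til{\alpha}_m$. Let $h$ be the elevation that this tangle has at the end of $\beta_m$. The path $\lambda$ stays outside the interior of $N$, and the lift of $\delta$ is higher than $h$ after its initial point. So the part of the tangle inside the solid torus $N\times[0,h]$ consists only of $\til{\gamma}'$ and the lift of $\beta_m$. The diagram of this part has a single crossing, where $\beta_m$ passes over $\gamma'$. We apply (T1) to this crossing, working inside the solid torus.

\vs

In the two smoothings, a traveler from $u$ follows $\beta_m$ to the crossing, turns left or right, goes once around $\gamma'$, and then follows the rest of $\beta_m$. These are simple paths in $N$ from $u$ to $v$, with one turn more and one turn fewer than $\beta_m$ respectively. So they are isotopic in $N$, with fixed endpoints, to $\beta_{m+1}$ and $\beta_{m-1}$. Any lift of a simple path is embedded, so the elevations can be adjusted freely inside the solid torus during these isotopies, and the framing stays vertical. Nothing outside the solid torus is moved. Hence the two smoothed tangles are isotopic to $\til{\alpha}_{m+1}$ and $\til{\alpha}_{m-1}$.

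\vs

The Kauffman coefficient of a smoothing depends only on whether a traveler arriving on the upper strand turns left or right. Take $B$ to be the coefficient of the left turn.
\end{proof}

\begin{proof}[Proof of Thm.\ref{thm:loop}]
We may assume that $\gamma$ is normal. Put $c_k=B^ka_k+B^{-k}a_{-k}$. Then $c_0=2a_0$, and Lem.\ref{lem:recursion} gives $c_1=G'a_0$ and $c_{k+1}=G'c_k-c_{k-1}$. Comparing with eq.\eqref{eq:Chebyshev}, we get $c_k=F_k(G')\,a_0$ for all $k\ge0$. By Lem.\ref{lem:spiral_positive}, $c_k$ is positive and $a_0$ is a monomial. So eq.\eqref{eq:key} holds, and $F_k(G')=c_k\,a_0^{-1}$ is positive. By Lem.\ref{lem:square}, so is
\begin{equation}
\label{eq:formula}
F_k(G)=\pi\big(B^ka_k\,a_0^{-1}\big)+\pi\big(B^{-k}a_{-k}\,a_0^{-1}\big).
\end{equation}
In view of eq.\eqref{eq:positive}, this is the assertion.
\end{proof}

\begin{example}[not needed for the proof]
On the once-punctured torus, let $\gamma$ meet the arcs $e$ and $f$ once each and miss the third arc, where $\wh{Z}_e\wh{Z}_f=\omega^4\wh{Z}_f\wh{Z}_e$. Write $[r,s]=\omega^{-2rs}\wh{Z}_e^r\wh{Z}_f^s$. Then $G=[1,1]+[1,-1]+[-1,-1]$. For $k=2$, the two summands in eq.\eqref{eq:formula} are
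$$
[-2,-2]+q^{-1}[0,-2]\qquad\mbox{and}\qquad[2,2]+(q+q^{-1})[2,0]+[2,-2]+q\,[0,-2],
$$
and their sum is indeed $G^2-2$.
\end{example}

\section{Applying the solution to the quantized canonical basis}
\label{sec:applying}

\subsection{The Allegretti-Kim elements}

We follow the conventions of \cite{AK} \cite{CKKO}. A simple loop is \ul{peripheral} if it can be retracted to a puncture.

\begin{definition}[\cite{FG06}]
An \ul{integral lamination} $\ell$ is a finite collection of disjoint, mutually non-homotopic, non-contractible simple loops $\gamma_i$, taken up to homotopy, with nonzero integer weights $k_i$. Only peripheral loops may have negative weights. The lamination is \ul{even} if, when the loops are normal, the weighted number of junctures on each arc of $T$ is even.
\end{definition}

The Allegretti-Kim element of $\ell$ is the product $\mathbb{I}^\omega_T(\ell)=\prod_i I_i\in\mathcal{Z}^\omega_T$ of the following commuting factors.

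\vs

[Case 1] If $\gamma_i$ is not peripheral, then $I_i=F_{k_i}(\Tr_T(\til{\gamma}_i))$.

\vs

[Case 2] If $\gamma_i$ is peripheral, and in normal position meets the arcs $f_1,\dots,f_r$ in this order, then $I_i=(\omega^n\wh{Z}_{f_1}\cdots\wh{Z}_{f_r})^{k_i}$. The integer $n$ is given by the Weyl ordering, and its value will not matter.

\vs

It is part of the construction in \cite{AK} that $\mathbb{I}^\omega_T(\ell)$ lies in $\mathcal{X}^q_T$ when $\ell$ is even,\footnote{In \cite{AK} the surface has no boundary arcs. The general case reduces to that one by doubling $(S,T)$ along the boundary arcs, which changes neither the segments of $\ell$ nor, by (T2), the element $\mathbb{I}^\omega_T(\ell)$.} and then $\wh{\mathbb{I}}^q_T(\ell):=\mathbb{I}^\omega_T(\ell)$.

\subsection{Proof of the main result}

\begin{proof}[Proof of Thm.\ref{thm:main}]
A factor $I_i$ in Case 1 is positive by Thm.\ref{thm:loop}, and a factor in Case 2 is a monomial. So the product $\mathbb{I}^\omega_T(\ell)$ is positive, which by eq.\eqref{eq:positive} is the first assertion. Now let $\ell$ be even. The coefficient of $\prod_e\wh{X}_e^{n_e}$ in $\wh{\mathbb{I}}^q_T(\ell)$ is the coefficient of $\prod_e\wh{Z}_e^{2n_e}$ in $\mathbb{I}^\omega_T(\ell)$. It therefore lies in $\Z[q,q^{-1}]\cap\Z_{\ge0}[\omega,\omega^{-1}]=\Z_{\ge0}[q,q^{-1}]$.
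\end{proof}

\section{Further research}

One question concerns higher rank. Lem.\ref{lem:rising} uses only multiplicativity, a gluing rule, and the positivity of the quantum trace of a single segment. Lem.\ref{lem:recursion} is a quantum form of the identity ${\rm Tr}(M)\,M^m=M^{m+1}+M^{m-1}$ for $M\in{\rm SL}_2$. It would be interesting to find a substitute for the latter lemma which gives Laurent positivity for ${\rm SL}_n$ quantum traces of simple loops.

\vs

Another question concerns the positivity of structure coefficients, which was stated as a conjecture in \cite{CKKO}. It has since been proved by Mandel and Qin \cite{MQ} through theta functions. For the bracelet basis of the skein algebra, Arthamonov, Sarafannikov and Solovyev \cite{ArSS} have recently reduced this positivity to products of two simple loops, a case which they settle using Queffelec's categorification \cite{Queffelec}. We do not know whether rising arcs can give an elementary proof of that case.

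\begin{thebibliography}{CKKO}

\bibitem[AK]{AK} D. G. L. Allegretti and H. K. Kim, \emph{A duality map for quantum cluster varieties from surfaces}, Adv. Math. \textbf{306} (2017), 1164--1208.

\bibitem[AK1]{AK1} D. G. L. Allegretti and H. K. Kim, first arXiv version of \cite{AK}, arXiv:1509.01567v1.

\bibitem[ArSS]{ArSS} S. Arthamonov, D. Sarafannikov and D. Solovyev, \emph{Proof of Thurston's positivity conjecture}, arXiv:2612.36669.

\bibitem[B]{Bonahon} F. Bonahon, \emph{Miraculous cancellations for quantum ${\rm SL}_2$}, arXiv:1708.07617.

\bibitem[BW]{BW} F. Bonahon and H. Wong, \emph{Quantum traces for representations of surface groups in ${\rm SL}_2(\mathbb{C})$}, Geom. Topol. \textbf{15} (2011), 1569--1615.

\bibitem[CKKO]{CKKO} S. Y. Cho, H. Kim, H. K. Kim and D. Oh, \emph{Laurent positivity of quantized canonical bases for quantum cluster varieties from surfaces}, Comm. Math. Phys. \textbf{373} (2020), 655--705. arXiv:1710.06217.

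\bibitem[DM]{DM} B. Davison and T. Mandel, \emph{Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. \textbf{226} (2021), 725--843.

\bibitem[FG]{FG06} V. V. Fock and A. B. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[FrG]{FrG} C. Frohman and R. Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4877--4888.

\bibitem[L15]{Le15} T. T. Q. L\^e, \emph{On Kauffman bracket skein modules at roots of unity}, Algebr. Geom. Topol. \textbf{15} (2015), 1093--1117.

\bibitem[L18]{Le18} T. T. Q. L\^e, \emph{On positivity of Kauffman bracket skein algebras of surfaces}, Int. Math. Res. Not. IMRN (2018), no.~5, 1314--1328.

\bibitem[L19]{Le19} T. T. Q. L\^e, \emph{Quantum Teichm\"uller spaces and quantum trace map}, J. Inst. Math. Jussieu \textbf{18} (2019), 249--291.

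\bibitem[LW]{LW} L. Louder and H. Wilton, \emph{Stackings and the $W$-cycles conjecture}, Canad. Math. Bull. \textbf{60} (2017), 604--612.

\bibitem[MQ]{MQ} T. Mandel and F. Qin, \emph{Bracelets bases are theta bases}, arXiv:2301.11101.

\bibitem[M]{Muller} G. Muller, \emph{Skein and cluster algebras of marked surfaces}, Quantum Topol. \textbf{7} (2016), 435--503.

\bibitem[Q]{Queffelec} H. Queffelec, \emph{$\mathfrak{gl}_2$ foam functoriality and skein positivity}, arXiv:2209.08794.

\end{thebibliography}

\end{document}
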